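\documentclass[12pt]{amsart}

\usepackage{mathrsfs,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathscr D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Q}{{\mathcal Q}}

\begin{document}
\title[On the pointwise sparse bound for commutators]
{On the pointwise sparse bound for commutators: a proof by disjoint good sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lerner, Ombrosi and Rivera-R\'{\i}os showed that the commutator of a
Calder\'on--Zygmund operator with a locally integrable function admits a
pointwise sparse bound. We give a short proof of their theorem. Each dyadic
cube is given a good subset of at least half its measure, and a greedy rule
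keeps cubes whose good subsets are disjoint. The resulting family is sparse
by definition, and the bound follows from a finite telescoping sum. This
replaces the usual iterated Calder\'on--Zygmund decomposition of exceptional
sets.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Sparse domination of commutators}
Much of the weighted theory of singular integrals now rests on their
pointwise domination by sparse averaging operators, established in
\cite{CR,LN,La,HRT,L}. The corresponding result for the commutator
$$[b,T]f=bTf-T(bf)$$
is the main theorem of A.~Lerner, S.~Ombrosi and I.~Rivera-R\'{\i}os
\cite{LOR}, and it is the source of the weighted inequalities in their paper.
The purpose of this note is to simplify its proof.

We work under the hypotheses of \cite{LOR}. An
$\omega$-Calder\'on--Zygmund operator is a bounded linear operator $T$ on
$L^2(\R^n)$ such that $Tf(x)=\int K(x,y)f(y)dy$ off the support of $f$, where
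$|K(x,y)|\le C_K|x-y|^{-n}$ and
$$
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|
\le \omega\Big(\frac{|x-x'|}{|x-y|}\Big)\frac{1}{|x-y|^n}
$$
whenever $|x-y|>2|x-x'|$. The modulus $\omega:[0,1]\to[0,\infty)$ is
increasing, continuous and subadditive, and vanishes at $0$. The Dini
condition asks that $[\omega]_{\rm Dini}=\int_0^1\omega(t)\frac{dt}{t}$ be
finite, and then we put
$$C_T=\|T\|_{L^2\to L^2}+C_K+[\omega]_{\rm Dini}.$$
Write $h_Q=\frac1{|Q|}\int_Qh$. For a family of cubes ${\mathcal S}$, let
$$
{\mathcal T}_{{\mathcal S},b}f=\sum_{Q\in{\mathcal S}}|b-b_Q|f_Q\chi_Q,
\qquad
{\mathcal T}^{\star}_{{\mathcal S},b}f
=\sum_{Q\in{\mathcal S}}\big(|b-b_Q|f\big)_Q\chi_Q.
$$
The symbol $c_n$ stands for varying constants that depend only on $n$.

\begin{theorem}[{\cite[Theorem 1.1]{LOR}}]\label{main}
Suppose that $T$ is an $\omega$-Calder\'on--Zygmund operator with
$[\omega]_{\rm Dini}<\infty$, that $b\in L^1_{\rm loc}(\R^n)$, and that
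$f\in L^\infty(\R^n)$ has compact support. Then there are $3^n$ dyadic
lattices $\D^{(j)}$ and $\frac{1}{2\cdot 9^n}$-sparse families
${\mathcal S}_j\subset\D^{(j)}$ such that, almost everywhere,
\begin{equation}\label{bound}
|[b,T]f|\le c_nC_T\sum_{j=1}^{3^n}
\big({\mathcal T}_{{\mathcal S}_j,b}|f|
+{\mathcal T}^{\star}_{{\mathcal S}_j,b}|f|\big).
\end{equation}
\end{theorem}

Our argument produces a $\frac12$-sparse family $\F$ of dyadic cubes with
\begin{equation}\label{strong}
|[b,T]f(x)|\le c_nC_T\sum_{Q\in\F}\frac{\chi_Q(x)}{|3Q|}
\int_{3Q}|b(x)-b(u)||f(u)|du
\end{equation}
for a.e.\ $x$. This gives (\ref{bound}) with $\frac1{2\cdot3^n}$-sparse
families. An estimate of the form (\ref{strong}) is already known from
J.~Isralowitz, S.~Pott and S.~Treil \cite[Theorem 1.8]{IPT}, so the
contribution of this note is the proof.

\subsection{Earlier proofs}
The proof in \cite{LOR}, modelled on \cite{L}, has two parts. The first
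controls a grand maximal truncated operator, by means of the weak type
$(1,1)$ of the maximal singular integral. The second builds the sparse
family. One applies the Calder\'on--Zygmund decomposition to the
characteristic function of a small exceptional subset of a cube, estimates
the total measure of the stopping cubes, proves a recursive inequality, and
iterates it. The local bounds are then glued along a partition of $\R^n$.

Lerner and Ombrosi \cite[Theorem 2.2]{LO} removed the first part from the
proof of the sparse bound for $T$ itself. Their argument, run for the two
functions $f$ and $(b-b_{3Q})f$, is the simplest earlier route to
Theorem~\ref{main} that we know. It retains the second part, and the same
stopping cubes appear in the later works \cite{LLO,DP,L2}.

Alternatively, the commutator bound can be deduced quickly \cite{IPR,IPT}
from the convex body domination theorem of F.~Nazarov, S.~Petermichl,
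S.~Treil and A.~Volberg \cite{NPTV}. The stopping time construction is then
contained in the proof of that theorem, together with the John ellipsoid.
For bilinear forms, A.~Laukkarinen and E.~Lorist \cite{LL} recently derived
sparse bounds for commutators from a sparse bound for $T$.

\subsection{Disjoint good sets}
The proof below uses neither of the two parts. The weak type $(1,1)$ of $T$
and of the Hardy--Littlewood maximal operator gives, in \emph{every} dyadic
cube $Q$, a set $E_Q$ of good points with $|E_Q|\ge\frac12|Q|$. We go from
large cubes to small ones and apply one rule:
\begin{quote}
\emph{keep a cube if its good set misses the good sets of the cubes already
kept.}
\end{quote}
The cubes we keep form a sparse family, because their good sets are disjoint.
Each cube we reject shares a good point with a larger cube that was kept, and
one such point is enough to estimate the contribution of all the scales
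between the two. In \cite{LO}, both the sparseness and the common good point
come from measure estimates for stopping cubes. Here they are the two
outcomes of the rule, and need no estimate.

Several ingredients are borrowed. The comparison of two truncations at a
common good point (Lemma \ref{key}) is the idea of \cite{LO}. Treating all
linear combinations of $f$ and $bf$ at once comes from \cite{NPTV,IPR,IPT};
in Lemma \ref{good} a weighted mean of $b$ does the job of the John
ellipsoid. The cubes that do not contain $\supp f$ were used to pass to
global bounds by T.~Hyt\"onen \cite[Section 5]{H}. The rule itself is that of
the Vitali covering lemma, and related selections by small overlap occur in
\cite{CF,CLR}. What is new, as far as we know, is to apply this rule to the
good sets and so dispense with the stopping cubes.

Section 2 recalls the standard facts that we need, and Section 3 proves
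Theorem \ref{main}. The only results quoted without proof are the two weak
type inequalities (\ref{weak}) and the Lebesgue differentiation theorem.

\section{Preliminaries}
\subsection{Dyadic lattices and sparse families}
Cubes are half-open, with sides parallel to the axes. The side length of $Q$
is $\ell_Q$, and $3Q$ is the concentric cube of side $3\ell_Q$. Bisecting the
sides of $Q$ gives its $2^n$ children. Following \cite{LN}, a family of cubes
$\D$ is a dyadic lattice if it contains the children of its members, any two
members have a common ancestor in $\D$, and each compact set lies in some
member. Thus $\D$ is countable, and two of its cubes are nested or disjoint.
Each $Q\in\D$ has a parent $\widehat Q\in\D$, and $\widehat Q\subset 3Q$.

A family ${\mathcal S}\subset\D$ is $\eta$-sparse if its cubes $Q$ contain
pairwise disjoint measurable sets $E_Q$ with $|E_Q|\ge\eta|Q|$.

We need a special case of the Three Lattice Theorem of Lerner and Nazarov
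\cite{LN}, which can be checked directly.

\begin{lemma}\label{lattices}
There are dyadic lattices $\D,\D^{(1)},\dots,\D^{(3^n)}$ such that
$3Q\in\bigcup_j\D^{(j)}$ for every $Q\in\D$.
\end{lemma}

\begin{proof}
For $q\in\{3,9\}$ and $v\in\{1,4,7\}^n$, let $\D_{q,v}$ consist of the cubes
$$
2^k\big(m+[0,q)^n\big),\qquad k\in{\mathbb Z},\quad m\in{\mathbb Z}^n,\quad
2^km\equiv v\pmod q.
$$
The congruence makes sense for $k<0$ since $2$ is invertible modulo $q$.
The cubes of level $k$ tile $\R^n$. Passing to a child replaces $(k,m)$ by
$(k-1,2m+q\varepsilon)$ with $\varepsilon\in\{0,1\}^n$, which preserves the
congruence. No coordinate of $m$ is zero, so a single cube of level $k$
contains $[-2^k,2^k)^n$. Hence $\D_{q,v}$ is a dyadic lattice.

Take $\D=\D_{3,{\bf 1}}$, where ${\bf 1}=(1,\dots,1)$. The triple of a cube
of $\D$ is $2^k(m-3\cdot{\bf 1}+[0,9)^n)$, and
$2^k(m-3\cdot{\bf 1})\equiv{\bf 1}\pmod 3$. It therefore belongs to one of
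the $3^n$ lattices $\D_{9,v}$.
\end{proof}

\subsection{Classical estimates}
Let $Mh(x)=\sup_{Q\ni x}|h|_Q$, the supremum being over all cubes. The
operator $T$ extends linearly to $L^1(\R^n)$, and for $h\in L^1$ and
$\lambda>0$,
\begin{equation}\label{weak}
|\{|Th|>\lambda\}|\le\frac{c_nC_T}{\lambda}\|h\|_{L^1},\qquad
|\{Mh>\lambda\}|\le\frac{c_n}{\lambda}\|h\|_{L^1}.
\end{equation}
These are the theorems of Calder\'on--Zygmund and Hardy--Littlewood; for the
constant in the first, see the appendix of \cite{HRT}. The function $T(bf)$
is understood through this extension. The kernel representation of $Th$
remains valid a.e.\ off $\supp h$ for compactly supported $h\in L^1$: apply
it to $h\chi_{\{|h|\le k\}}$ and let $k\to\infty$, using (\ref{weak}) and the
size condition.

The next lemma is the usual tail estimate for a Dini kernel.

\begin{lemma}\label{tail}
Let $P$ be a child of a cube $R$, and let $x\in P$, $y\in R$. For $h\in L^1$,
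$$
\Big|\int_{\R^n\setminus 3P}K(x,u)h(u)du
-\int_{\R^n\setminus 3R}K(y,u)h(u)du\Big|\le c_nC_TMh(y).
$$
\end{lemma}

\begin{proof}
Let $r=2\sqrt n\,\ell_R$ and $B_k=\{u:|u-y|\le 2^kr\}$. Then
$3P\subset 3R\subset B_0$ and $|x-y|\le r/2$. Each kernel is bounded by
$C_K\ell_P^{-n}$ on its domain of integration, so $B_0$ contributes at most
$c_nC_KMh(y)$. For $k\ge1$ and $u\in B_k\setminus B_{k-1}$,
$$|K(x,u)-K(y,u)|\le\omega(2^{-k})(2^{k-1}r)^{-n}.$$
Hence $\R^n\setminus B_0$ contributes at most
$4^n\sum_{k\ge1}\omega(2^{-k})Mh(y)$, and
$\sum_{k\ge1}\omega(2^{-k})\le[\omega]_{\rm Dini}/\log 2$.
\end{proof}

\section{Proof of Theorem \ref{main}}
We may assume that $C_T=1$ and that $f$ is not zero a.e. Let $\D$ be the
lattice of Lemma \ref{lattices}. For a scalar $z$, put
$$g_z=(z-b)f.$$
We estimate $Tg_z(x)$ for all $z$ at once, and take $z=b(x)$ at the end.

First we dispose of null sets. Let $V$ be the span of $f$ and $bf$ in $L^1$.
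For $Q\in\D$ and $h\in V$, write
$$T_Qh=T(h\chi_{3Q}),$$
where finite-valued representatives are fixed for $h$ in a basis of $V$ and
extended by linearity. Since $\D$ is countable, there is one null set $Z$
such that, for all $h\in V$ and all $P\subseteq Q$ in $\D$,
\begin{equation}\label{rep}
T_Qh(x)-T_Ph(x)=\int_{3Q\setminus 3P}K(x,u)h(u)du
\qquad(x\in P\setminus Z),
\end{equation}
and such that, whenever $\supp f\subset 3Q$ and $x\notin Z$,
\begin{equation}\label{top}
[b,T]f(x)=b(x)T_Qf(x)-T_Q(bf)(x)=T_Qg_{b(x)}(x).
\end{equation}

\subsection{Good sets}

\begin{lemma}\label{good}
Every $Q\in\D$ contains a measurable set $E_Q$, disjoint from $Z$, such that
$|E_Q|\ge\frac12|Q|$ and
\begin{equation}\label{goodest}
|T_Qg_z(y)|+M(g_z\chi_{3Q})(y)\le c_n|g_z|_{3Q}
\end{equation}
for all $y\in E_Q$ and all scalars $z$.
\end{lemma}

\begin{proof}
Choose a scalar $\beta$ with $\int_{3Q}(\beta-b)|f|=0$. Then
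$g_z=(z-\beta)f+g_\beta$, and
$$
|z-\beta||f|_{3Q}=\frac1{|3Q|}\Big|\int_{3Q}(z-b)|f|\Big|\le|g_z|_{3Q}.
$$
By the triangle inequality, also $|g_\beta|_{3Q}\le2|g_z|_{3Q}$.

Let $E_Q$ be the set of $y\in Q\setminus Z$ at which
$$|T_Qh(y)|+M(h\chi_{3Q})(y)\le A|h|_{3Q}$$
both for $h=f$ and for $h=g_\beta$. If $A=A(n)$ is large enough, then by
(\ref{weak}) each of the two inequalities fails on a set of measure at most
$\frac14|Q|$. By sublinearity, on $E_Q$ the left side of (\ref{goodest}) is
at most $A\big(|z-\beta||f|_{3Q}+|g_\beta|_{3Q}\big)\le3A|g_z|_{3Q}$.
\end{proof}

\begin{lemma}\label{key}
Suppose that $P,Q\in\D$ satisfy $\widehat P\subseteq Q$ and
$E_{\widehat P}\cap E_Q\ne\emptyset$. Then, for every $g=g_z$ and every
$x\in P\setminus Z$,
$$
|g|_{3P}\le c_n|g|_{3Q}\qquad\text{and}\qquad
|T_Qg(x)-T_Pg(x)|\le c_n|g|_{3Q}.
$$
\end{lemma}

\begin{proof}
Put $R=\widehat P$ and take $y\in E_R\cap E_Q$. Since
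$y\in 3P\subset 3R\subset 3Q$, (\ref{goodest}) gives
$$\max(|g|_{3P},|g|_{3R})\le M(g\chi_{3Q})(y)\le c_n|g|_{3Q}.$$
Now use (\ref{rep}) and Lemma \ref{tail} with $h=g\chi_{3Q}$, and then
(\ref{goodest}) for both $Q$ and $R$:
\begin{align*}
|T_Qg(x)-T_Pg(x)|&\le|T_Qg(y)-T_Rg(y)|+c_nM(g\chi_{3Q})(y)\\
&\le c_n\big(|g|_{3Q}+|g|_{3R}\big)\le c_n|g|_{3Q}.\qedhere
\end{align*}
\end{proof}

\subsection{The selection}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Q$ be the family of cubes of $\D$ that do not contain $\supp f$. All
large enough ancestors of a given cube contain $\supp f$, so each cube has
only finitely many ancestors in $\Q$. By induction on their number, define
$\F\subset\Q$ as follows: a cube $R\in\Q$ belongs to $\F$ if and only if
$$E_R\cap E_Q=\emptyset\quad\text{for all }Q\in\F\text{ with }Q\supsetneq R.$$
Dyadic cubes are nested or disjoint, so the sets $E_Q$, $Q\in\F$, are
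pairwise disjoint. Thus $\F$ is $\frac12$-sparse. Moreover,
\begin{itemize}
\item[$(*)$] for each $R\in\Q$ there is $Q\in\F$ with $R\subseteq Q$ and
$E_R\cap E_Q\ne\emptyset$.
\end{itemize}
Indeed, if $R\in\F$ we take $Q=R$, and otherwise the rule supplies $Q$.

Almost every point lies in some $E_P$ with $\widehat P\in\Q$. To see this,
let $X$ be the set of the remaining points. If $|\widehat P|<|\supp f|$, then
$\widehat P\in\Q$, and so $|X\cap P|\le|P\setminus E_P|\le\frac12|P|$. By the
Lebesgue differentiation theorem, $|X|=0$.

Fix $x\notin X$ and a cube $Q_0$ with $x\in E_{Q_0}$ and
$\widehat Q_0\in\Q$. In particular, $x\notin Z$. As long as
$\widehat Q_{i-1}\in\Q$, let $Q_i\in\F$ be a cube given by $(*)$ for
$R=\widehat Q_{i-1}$. These cubes increase strictly and belong to $\Q$, so
the chain ends at some $Q_m$ with $m\ge1$. For this cube,
$\supp f\subset\widehat Q_m\subset 3Q_m$.

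Put $g=g_{b(x)}$. Lemma \ref{key} applies to each pair $Q_{i-1},Q_i$. Its
first estimate and (\ref{goodest}) give
$|T_{Q_0}g(x)|\le c_n|g|_{3Q_0}\le c_n|g|_{3Q_1}$. Its second estimate and
(\ref{top}) then give
\begin{align*}
|[b,T]f(x)|=|T_{Q_m}g(x)|
&\le|T_{Q_0}g(x)|+\sum_{i=1}^m|T_{Q_i}g(x)-T_{Q_{i-1}}g(x)|\\
&\le c_n\sum_{i=1}^m|g|_{3Q_i}.
\end{align*}
Since $Q_1,\dots,Q_m$ are distinct cubes of $\F$ containing $x$, and
$|g(u)|=|b(x)-b(u)||f(u)|$, this proves (\ref{strong}).

Finally, let ${\mathcal S}_j=\{3Q:Q\in\F\}\cap\D^{(j)}$. By Lemma
\ref{lattices}, these families contain all the cubes $3Q$, $Q\in\F$. The sets
$E_Q\subset 3Q$ show that each ${\mathcal S}_j$ is
$\frac1{2\cdot3^n}$-sparse, and hence $\frac1{2\cdot9^n}$-sparse. Inserting
$\chi_Q\le\chi_{3Q}$ and
$$|b(x)-b(u)|\le|b(x)-b_{3Q}|+|b(u)-b_{3Q}|$$
into (\ref{strong}) yields (\ref{bound}).
\end{proof}

\begin{remark}
The chain $Q_0,\dots,Q_m$ does not depend on $z$, so the telescoping sum
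bounds $T_{Q_m}g_z(x)$ for every $z$. Taking $b=0$ and $z=1$, we recover the
sparse bound for $T$ itself \cite{La,HRT,L}:
$$|Tf|\le c_nC_T\sum_{Q\in\F}|f|_{3Q}\chi_Q\quad\text{a.e.}$$
\end{remark}

\begin{remark}
The proportion $\frac12$ has no special role. Sets satisfying (\ref{goodest})
with $|E_Q|\ge\eta|Q|$, for any fixed $\eta>0$, give (\ref{strong}) with an
$\eta$-sparse family by the same selection. By contrast, the arguments of
\cite{LOR,LO} find good points by comparing measures, and they take the good
set to fill all but a proportion $2^{-n-2}$ of the cube.
\end{remark}

\end{document}
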